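\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\M}{\mathrm M}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[The Voisin, co-radical and Lefschetz filtrations]{On the Voisin, co-radical and Lefschetz filtrations of hyper-K\"ahler varieties}
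\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vial showed that Voisin's filtration on zero-cycles equals the co-radical filtration for four families of complex hyper-K\"ahler varieties. We strengthen this theorem in three ways. Both filtrations are shown to equal the filtration $h^{2n-2k}\cdot\CH^{2k}(X)$ cut out by any polarization $h$. The equalities are extended to all smooth specializations, in every characteristic. Finally, they are established for infinitely many four-dimensional families of sixfolds of O'Grady type whose very general member has Picard number two and no isotropic divisor class. The main tool is a lift to rational equivalence of Verbitsky's relation on the whole of the second cohomology, transcendental part included.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $2n$ over an algebraically closed field $K$. Fix a point $o\in X$ and a divisor class $h$. We consider three ascending filtrations on the Chow group $\CH_0(X)$ with rational coefficients, indexed by $0\le k\le n$.

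A subvariety $Z\subseteq X$ is \emph{constant cycle} if its points are all rationally equivalent in $X$, and remain so over every algebraically closed extension of $K$. Let $S_k(X)$ be the set of points that are rationally equivalent to a point of a constant cycle subvariety of dimension $\ge n-k$. Their classes span the step $S_k\CH_0(X)$ of the \emph{Voisin filtration} \cite{Vo16}. The \emph{co-radical filtration} of Vial \cite{Vi} is
$$R_k\CH_0(X):=\ker\big(\bar\delta^k:\CH_0(X)\to\CH_0(X^{k+1})\big),\qquad \bar\delta^k[x]=([x]-[o])^{\times(k+1)}.$$
The third one, which we call the \emph{Lefschetz filtration}, has steps $h^{2n-2k}\cdot\CH^{2k}(X)$. Our purpose is to compare these filtrations on hyper-K\"ahler varieties and on their reductions.

\subsection{Three filtrations on zero-cycles}

\subsubsection{Main result}
We consider the following complex projective hyper-K\"ahler manifolds of dimension $2n\ge4$:
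\begin{enumerate}[(i)]
\item the Hilbert scheme $\Hilb^n(S)$ of a K3 surface $S$;
\item a moduli space $\M_\sigma(v)$ of stable objects on a K3 surface, with $v$ primitive and $\sigma\in\mathrm{Stab}^\dagger(S)$ generic with respect to $v$;
\item the generalized Kummer variety $K_n(A)$ of an abelian surface $A$;
\item the Fano variety of lines $F(Y)$ of a smooth cubic fourfold $Y$;
\item the crepant resolution of a projective locally trivial deformation of O'Grady's singular sixfold, provided its rational N\'eron--Severi space is not a plane containing a non-zero isotropic vector.
\end{enumerate}
A \emph{smooth specialization} of such a variety is the special fiber of a smooth projective scheme over a complete discrete valuation ring with algebraically closed residue field, whose geometric generic fiber is a base change of that variety. The residue characteristic is arbitrary.

\begin{mainthm}\label{T:main}
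Let $X$ be one of the varieties \textup{(i)--(v)}, or a smooth specialization of one of them. There is a point $o\in X$ such that, for every divisor class $h$ with $\deg h^{2n}\ne0$ and all $0\le k\le n$,
\begin{equation}\label{E:main}
S_k\CH_0(X)=R_k\CH_0(X)=h^{2n-2k}\cdot\CH^{2k}(X).
\end{equation}
For $k<n$ this group is also equal to $h^{2n-2k-1}\cdot\CH^{2k+1}(X)$.
\end{mainthm}

The first equality of \eqref{E:main}, for the complex varieties (i)--(iv), is \cite[Thm.~1]{Vi}.

\subsubsection{Some consequences}
Cut any subvariety of dimension $2j-1$ by $2j-1$ hyperplanes. By Theorem~\ref{T:main}, the resulting zero-cycle is a combination of points whose orbits under rational equivalence have dimension $\ge j$. Conversely, the class of any such point is a combination of linear sections of this kind. For a point $x$, we obtain
$$[x]\in S_k\CH_0(X)\iff([x]-[o])^{\times(k+1)}=0\iff[x]\text{ is divisible by }h^{2n-2k}.$$

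Case (v) contains a four-dimensional family for each polarization $h$ of the singular sixfold such that $h$ and the exceptional divisor span an anisotropic plane. There are infinitely many such families. Their very general members have transcendental lattice of rank $6$, so they are not among O'Grady's sixfolds attached to abelian surfaces, and they have no rational Lagrangian fibration.

In positive characteristic we get the following.

\begin{maincor}\label{C:charp}
Let $K$ be algebraically closed of characteristic $p>0$. The conclusion of Theorem~\ref{T:main} holds for
\begin{enumerate}[(a)]
\item $\Hilb^n(S)$ and $F(Y)$, for every K3 surface $S$ and every smooth cubic fourfold $Y$ over $K$;
\item $K_n(A)$, for every abelian surface $A$ over $K$, if $p\nmid n+1$;
\item moduli spaces of dimension $\ge4$ of Gieseker-stable sheaves on a K3 surface over $K$, with primitive Mukai vector and no strictly semistable sheaves, if $p>2$.
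\end{enumerate}
Moreover, unless $\rho(X)=b_2(X)$, constant cycle subvarieties of these varieties have dimension $\le n$.
\end{maincor}

\subsubsection{Relation to earlier work}
Vial's theorem relies in case (ii) on Li--Zhang \cite{LZ}. Martin and Vial \cite[Rem.~2.4]{MV} extended it to O'Grady's sixfolds attached to abelian surfaces; these have Picard number $\ge3$ and fall under (v). Related comparisons of filtrations over $\C$ were obtained for twisted K3 surfaces \cite{CLZZ,Maz}, twisted abelian surfaces \cite{CLZ} and double EPW sextics \cite{BL}. We do not treat those families here.

The description of the step $k=n-1$ as $h\cdot\CH_1(X)$ goes back, for varieties of $\mathrm{K3}^{[n]}$-type, to Charles--Mongardi--Pacienza \cite{CMP}. For $F(Y)$ and $\Hilb^2(S)$ see also \cite{SV}. Supersingular symplectic varieties are studied in \cite{FL}.

Vial conjectures that $S_\bullet=R_\bullet$ on every hyper-K\"ahler variety \cite[Conj.~1]{Vi}. We do not prove this. In particular, our method does not construct constant cycle subvarieties on a very general polarized deformation, and the proviso in (v) is needed for our argument.

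\subsection{Verbitsky's relation modulo rational equivalence}
Let $q$ be the Beauville--Bogomolov form. By Verbitsky \cite{Ve}, the polynomial map $x\mapsto x^{n+1}$ on $\HH^2(X)$ is divisible by $q(x)$. This statement makes sense for Chow motives; see \S\ref{S:quad}.

\begin{mainthm}\label{T:relation}
Let $X$ be as in Theorem~\ref{T:main}. There are a direct summand $\lambda:V\hookrightarrow\h(X)$ with cohomology $\HH^2(X)$ and a non-degenerate form $q:\Sym^2V\to\one(-2)$, lifting a multiple of the Beauville--Bogomolov form, such that the product $\lambda^{n+1}:\Sym^{n+1}V\to\h(X)$ is divisible by $q$.
\end{mainthm}

Restricted to divisors, this relation gives Beauville's weak splitting property, known for Hilbert schemes by \cite{MN}; see also \cite{NOY}. What we need are the terms that mix divisors with the transcendental part $T$ of $V$. Integrated over a constant cycle subvariety of dimension $n-k$, they yield $S_k\subseteq R_k$ without any use of holomorphic forms. The same computation applies to subvarieties of any dimension in $S_k(X)$ (Theorem~\ref{T:subvar}). The comparison with the Lefschetz filtration is a formal consequence of the relation and of Vial's strict grading. Finally, since the relation involves all of $\HH^2$, it specializes even when the Picard number jumps.

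To prove the relation, it suffices to do so on infinitely many hyperplanes of $V$ that contain $T$. For suitable Hilbert schemes, and in case (v), one hyperplane comes from a generically finite cover, and the others from the reflection correspondences of Rie\ss\ \cite{Ri2}. For $\M_\sigma(v)$ we add copies of a spherical object to reach rank one, an idea due to O'Grady \cite{OG} and also used in \cite{LZ}. The relation then descends along Grassmannian bundles.

\subsection{Organization of the paper}
Section~\ref{S:quad} contains the formal lemmas. In \S\ref{S:filt} we define admissible varieties and prove \eqref{E:main} for them. In \S\ref{S:moduli} and \S\ref{S:adm} we show that the varieties (i)--(v) are admissible, and in \S\ref{S:spec} that admissibility specializes.

\subsection{Notation and conventions}
Chow groups and motives have rational coefficients, and motives are contravariant. Thus $\CH^i(M)=\Hom(\one(-i),M)$ and $\CH_0(X)=\Hom(\h(X),\one)$. Cohomology is Betti or $\ell$-adic. The rank of a motive is the trace of its identity.

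\section{On quadratic forms on Chow motives}\label{S:quad}

\subsection{Polynomials}
For a motive $V$ and a smooth projective variety $Y$, set
$$\cP(V,Y)=\bigoplus_{j\ge0}\cP^j(V,Y),\qquad \cP^j(V,Y)=\bigoplus_{i\in\Z}\Hom\big(\Sym^jV,\h(Y)(i)\big).$$
The intersection product on $Y$ followed by symmetrization makes this a commutative graded $\CH^*(Y)$-algebra, the algebra of polynomials on $V$ with coefficients in $\h(Y)$. Pull-back in $V$ or in $Y$ is a ring homomorphism, and push-forward in $Y$ satisfies the projection formula. We have $\cP(V\oplus\one(-1),Y)=\cP(V,Y)[a]$, with $a$ a variable of degree one.

A \emph{quadratic form} is a morphism $q:\Sym^2V\to\one(-2)$. It is \emph{non-degenerate} if it identifies $V$ with $V^\vee(-2)$. In that case, contraction with the inverse form defines a Laplacian $\nabla:\cP^j\to\cP^{j-2}$. The usual tensor computation gives
\begin{equation}\label{E:laplace}
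\nabla(qP)=q\nabla P+(2t+4j)P\qquad\text{for }P\in\cP^j(V,Y),\quad t=\rk V.
\end{equation}

\begin{lem}\label{L:laplace}
Let $q$ be non-degenerate and $t\ge0$.
\begin{enumerate}[(a)]
\item If $t+j>0$, multiplication by $q$ is injective on $\cP^j(V,Y)$.
\item If $t>0$, there is an operator $\Pi=1+\sum_{m\ge1}c_mq^m\nabla^m$ on $\cP^j(V,Y)$, with $c_m\in\Q$ depending only on $t$ and $j$, whose kernel consists exactly of the multiples of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $P$ of degree $j$, induction on \eqref{E:laplace} gives
$$\nabla^{m+1}(qP)=q\nabla^{m+1}P+e_m\nabla^mP,\qquad e_m=(m+1)(2t+4j-4m).$$
If $t+j>0$ and $2m\le j$, then $e_m>0$. For (a), take $m$ maximal with $\nabla^mP\ne0$. For (b), use the numbers $e_m$ attached to the degree $j-2$, and set $c_0=1$ and $c_{m+1}=-c_m/e_m$. Then $\Pi$ kills multiples of $q$, and $\Pi P\equiv P$ modulo $q$.
\end{proof}

Let $c\in\Q^\times$. The ring $\cP(V,Y)[a]/(q+ca^2)$ is free over $\cP(V,Y)$ with basis $1,a$. By Lemma~\ref{L:laplace}(a), we have in this ring the cancellation rule
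\begin{equation}\label{E:cancel}
a^m(P_0+aP_1)=0\ \Longrightarrow\ P_0=0
\end{equation}
for $P_0\in\cP^j(V,Y)$ and $P_1\in\cP(V,Y)$, as long as $t+j>0$.

\subsection{Transcendental motives}
We call a motive $T$ \emph{transcendental} if it is a direct summand of $\h(W)$ for a smooth projective variety $W$ with $b_1(W)=0$, and if $\CH^0(T)=\CH^1(T)=0$. The basic example is the transcendental motive of a K3 surface.

\begin{lem}\label{L:points}
Let $T$ be transcendental, with a non-degenerate quadratic form $q_T$.
\begin{enumerate}[(a)]
\item A morphism $T\to\h(Y)$ that vanishes at a geometric generic point of $Y$ is zero.
\item An element of $\Hom(\Sym^jT,\one)$ is killed by $\nabla$, and it is zero if it is divisible by $q_T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By self-duality, the morphism is a class in $\CH^2(T\otimes\h(Y))\subseteq\CH^2(W\times Y)$. By the Bloch--Srinivas argument, it is supported on $W\times D$ for a divisor $D\subset Y$. It is therefore the push-forward of a divisor class on $W\times\widetilde D$, where $\widetilde D\to D$ is a smooth alteration. As $b_1(W)=0$, this class is, on each component, a sum of classes pulled back from the two factors. The projector onto $T$ kills such classes.

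(b) We have $\Hom(T^{\otimes i},\one(2))\subseteq\CH_{-2}(W^i)=0$ for all $i$.
\end{proof}

\subsection{Propagating the relation}
Let $q$ be a quadratic form on $V$ and let $\lambda:V\to\h(X)$ be a morphism. We say that \emph{the relation of order $n$ holds on $V$} if $\lambda^{n+1}\in q\,\cP(V,X)$. It then holds on every direct summand of $V$, for the restricted form.

\begin{lem}[Descent]\label{L:descent}
Assume that the relation of order $n$ holds on $U\oplus\one(-1)$, with $q=q_U+ca^2$ non-degenerate, $\lambda=\lambda_U+a\xi$, $\xi\in\CH^1(X)$ and $\rk U\ge0$. Let
$$B\xleftarrow{\ p\ }P\xrightarrow{\ f\ }X$$
be morphisms of smooth projective varieties, with $p$ surjective of relative dimension $d\le n$. Suppose that $p_*f^*\xi^d\ne0$ and that $f^*\lambda_U=p^*\mu$ for some $\mu:U\to\h(B)$. Then
$$\mu^{n-d+1}\in q_U\,\cP(U,B).$$
If $\rk U>0$, the same holds for $d=n+1$; that is, this case cannot occur.
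\end{lem}

\begin{proof}
Put $\gamma_j=p_*f^*\xi^j$. Then $\gamma_j=0$ for $j<d$, and $\gamma_d\in\Q^\times$. Applying $p_*f^*$ to the relation gives
$$a^d\sum_{j\ge d}\binom{n+1}{j}a^{j-d}\gamma_j\,\mu^{n+1-j}=0\qquad\text{in }\cP(U,B)[a]/(q_U+ca^2).$$
Write the sum as $P_0+aP_1$. Then $P_0$ has degree $n+1-d$ and is congruent to $\binom{n+1}{d}\gamma_d\,\mu^{n+1-d}$ modulo $q_U$. It vanishes by \eqref{E:cancel}.
\end{proof}

\begin{lem}[Density]\label{L:density}
Let $V=T\oplus\Lambda(-1)$ be an orthogonal sum for a non-degenerate form $q$, where $\Lambda\neq0$ is a finite-dimensional $\Q$-vector space and $\rk T>0$. If the relation of order $n\geq1$ holds on $T\oplus\Q x(-1)$ for all $x$ in a Zariski-dense subset of $\Lambda$, then it holds on $V$.
\end{lem}

\begin{proof}
Let $\mathcal A=\cP(T,X)$. The ring $\cP(V,X)$ is the ring $\mathcal A[x]$ of polynomial maps $\Lambda\to\mathcal A$, and $q=q_T+q(x)$. Write $\lambda^{n+1}=\sum_jF_j(x)$, with $F_j$ homogeneous of degree $j$ in $x$. If $q(x)\ne0$, the relation on $T\oplus\Q x(-1)$ says that
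$$\sum_iF_{\varepsilon+2i}(x)\,(-q_T)^i\,q(x)^{n-i}=0\qquad(\varepsilon=0,1).$$
By density, these are identities in $\mathcal A[x]$. Adding them and reducing modulo $q$ gives $q_T^n\lambda^{n+1}=0$ in $\mathcal A[x]/(q)$. This ring is a free $\mathcal A$-module, and $q_T$ is not a zero-divisor in $\mathcal A$ by Lemma~\ref{L:laplace}.
\end{proof}

\section{Verbitsky's relation and the three filtrations}\label{S:filt}

In this section, $X$ is smooth and projective of dimension $2n$ over $K$, with $b_1(X)=0$.

\subsection{Admissible varieties}

\begin{defn}
A \emph{quadratic datum} on $X$ consists of a transcendental motive $T$, a morphism $\lambda_T:T\to\h(X)$, and a non-degenerate form $q$ on $V:=T\oplus\CH^1(X)(-1)$ for which the two summands are orthogonal. We require that the resulting morphism $\lambda:V\to\h(X)$ identify $\HH^*(V)$ with $\HH^2(X)$, and that $\int_Xx^{2n}$ be a non-zero constant multiple of $q(x)^n$ on $\HH^2(X)$. We say that the datum satisfies \emph{Verbitsky's relation} if the relation of order $n$ holds on $V$.
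\end{defn}

Note that $\rk T=b_2(X)-\rho(X)\ge0$. For $z\in\CH_0(X)$ and $j\ge0$, put
$$\alpha_j(z):=z\circ\lambda^j\ \in\ \Hom(\Sym^jV,\one)=\Hom(\Sym^jT,\one).$$
Thus $\alpha_0$ is the degree, and $\alpha_j[x]=(\alpha_1[x])^j$ for a point $x$.

\begin{defn}\label{D:adm}
The variety $X$ is \emph{admissible} if it has a quadratic datum and a point $o$ with $\alpha_1[o]=0$ such that:
\begin{enumerate}[(A)]
\item Verbitsky's relation holds;
\item there are morphisms $\mu_j:\h(X)\to\Sym^jV$ such that, for every $z\in\CH_0(X)$,
$$z=\sum_{j=0}^n\alpha_j(z)\circ\mu_j\qquad\text{and}\qquad\alpha_j(z)\circ\mu_j\in S_j\CH_0(X)\cap R_j\CH_0(X).$$
\end{enumerate}
\end{defn}

\begin{prop}\label{P:formal}
Assume that Verbitsky's relation holds, and let $h\in\CH^1(X)$ with $q(h)\ne0$. Then:
\begin{enumerate}[(a)]
\item $h^{2n-2k-1}\lambda_T^{k+1}$ is divisible by $q_T$ for $0\le k<n$;
\item $h^{2n-2k}\lambda_T^{2k}$ is a non-zero rational multiple of $h^{2n}q_T^k$ for $0\le k\le n$;
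\item $\lambda:V\to\h(X)$ is split injective.
\end{enumerate}
\end{prop}

\begin{proof}
We work in the ring $\cP(T,X)[a]/(q_T+q(h)a^2)$. The elements $u=\lambda_T+ah$ and $u'=\lambda_T-ah$ satisfy $u^{n+1}=u'^{\,n+1}=0$. They therefore satisfy every identity that holds in
$$\Q[u,u']/(u^{n+1},u'^{\,n+1})\cong\HH^*(\mathbb P^n\times\mathbb P^n,\Q).$$
Under this isomorphism we let $u$ and $-u'$ be the hyperplane classes, so that $u-u'$ is ample.

(a) By the hard Lefschetz theorem, every form of degree $2n-k$ in $u,u'$ is divisible by $(u-u')^{2n-2k}$. Hence there is a form $C$ of degree $k$ with
$$a^{2n-2k-1}\,h^{2n-2k-1}\big(\lambda_T^{k+1}-ah\,C(\lambda_T,ah)\big)=0.$$
We conclude by \eqref{E:cancel}.

(b) The forms of degree $2n$ are multiples of $u^nu'^{\,n}$. The coefficient of this monomial in $(u+u')^{2k}(u-u')^{2n-2k}$ is
$$\pm\frac{4^n}{2\pi}\int_0^{2\pi}\cos^{2k}(\theta/2)\,\sin^{2n-2k}(\theta/2)\,d\theta\ \ne\ 0.$$
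Thus $\lambda_T^{2k}(ah)^{2n-2k}$ is a non-zero multiple of $(ah)^{2n}$. For $k>0$ we conclude by \eqref{E:cancel}, and the case $k=0$ is trivial.

(c) By (a) with $k=0$, we have $h^{2n-1}\lambda_T=0$. Differentiating in $h$ gives $h^{2n-2}D\,\lambda_T=0$ for every divisor class $D$. Now take $h$ ample. The form $\int_Xh^{2n-2}\lambda^2$ on $V$ is the orthogonal sum of a non-zero multiple of $q_T$, by (b), and of a form on $\CH^1(X)$ that is non-degenerate by the Hodge index theorem. The associated isomorphism $V\to V^\vee(-2)$ factors through $\lambda$.
\end{proof}

\subsection{Subvarieties with large orbits}
Over $\C$, the next statement lifts to rational equivalence the vanishing of $\omega^{k+1}\cup[W]$, where $\omega$ is the symplectic form; compare \cite{Vo16}.

\begin{thm}\label{T:subvar}
Assume that Verbitsky's relation holds. Let $W\subseteq X$ be a subvariety with a geometric generic point $w\in W(\Omega)$ that lies in $S_k(X_\Omega)$. Then $[W]\cdot\lambda_T^{k+1}$ is divisible by $q_T$. Moreover, if $\rho(X)<b_2(X)$, constant cycle subvarieties of $X$ have dimension $\le n$.
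\end{thm}

\begin{proof}
Let $Z\subseteq X_\Omega$ be a constant cycle subvariety whose points are equivalent to $w$. After cutting by hyperplanes, we may assume $\dim Z=n-k$. Spreading out and taking alterations, we find smooth projective varieties $B$ and $P$, surjections $g:B\to W$ and $p:P\to B$, and a morphism $f:P\to X$ that maps the components of the geometric generic fiber of $p$ generically finitely onto $Z$.

The images of a geometric generic point of $P$ under $f$ and under $g\circ p$ are rationally equivalent in $X$. So $f^*\lambda_T=p^*g^*\lambda_T$ by Lemma~\ref{L:points}(a). Lemma~\ref{L:descent}, with $U=T$ and $\xi$ ample, shows that $g^*\lambda_T^{k+1}$ is divisible by $q_T$. We multiply by the power of exponent $\dim B-\dim W$ of an ample class on $B$, and push forward to $X$.

The last assertion is the case $d=n+1$ of Lemma~\ref{L:descent}, with $B$ a point.
\end{proof}

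\subsection{Comparison of the filtrations}

\begin{thm}\label{T:filt}
An admissible variety satisfies the conclusion of Theorem~\ref{T:main}.
\end{thm}

\begin{proof}
We drop $\CH_0(X)$ from the notation and set
$$N_k:=\{z\in\CH_0(X)\mid\alpha_j(z)=0\text{ for all }j>k\}.$$
By (B), we have $N_{-1}=0$ and $N_k\subseteq S_k\cap R_k$.

Since $\alpha_1[o]=0$, we have $\alpha_j(z)=(\bar\delta^{j-1}z)\circ\lambda^{\otimes j}$ for $j\geq1$. As the co-radical filtration is ascending, this gives $R_k\subseteq N_k$. If $x\in S_k(X)$, then $(\alpha_1[x])^{k+1}$ is divisible by $q_T$ by Theorem~\ref{T:subvar}, hence zero by Lemma~\ref{L:points}(b). Thus $S_k\subseteq N_k$, and $S_k=R_k=N_k$.

Let $k<n$, $y\in\CH^{2k+1}(X)$ and $j>k$. Then
$$\alpha_j(h^{2n-2k-1}y)=\int_Xy\,h^{2n-2k-1}\lambda_T^j$$
is divisible by $q_T$ by Proposition~\ref{P:formal}(a), hence zero. Therefore
$$h^{2n-2k}\cdot\CH^{2k}(X)\subseteq h^{2n-2k-1}\cdot\CH^{2k+1}(X)\subseteq N_k.$$

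It remains to prove $N_k\subseteq h^{2n-2k}\cdot\CH^{2k}(X)$. This is trivial for $k=n$, and for $k<n$ we argue by induction, starting from $N_{-1}=0$. Let $z\in N_k$. Through $q_T$, the element $\alpha_k(z)$ corresponds to a morphism $\beta:\one(-2k)\to\Sym^kT$. Put
$$y=\lambda_T^k\circ\beta\in\CH^{2k}(X),\qquad z'=h^{2n-2k}y\in N_k.$$
Then $\alpha_k(z')$ is obtained by inserting $\beta$ into $k$ of the $2k$ arguments of $\int_Xh^{2n-2k}\lambda_T^{2k}$. By Proposition~\ref{P:formal}(b), this symmetric form is a non-zero multiple of a sum of products of copies of $q_T$, indexed by the perfect matchings of the arguments. A matching that pairs two arguments of $\beta$ contributes zero, because $\nabla\alpha_k(z)=0$ by Lemma~\ref{L:points}(b). Each of the other $k!$ matchings contributes $\alpha_k(z)$.

Hence $\alpha_k(z')=\kappa\,\alpha_k(z)$ with $\kappa\in\Q^\times$. So $z-z'/\kappa$ lies in $N_{k-1}$, and the induction hypothesis applies.
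\end{proof}

\section{The relation for moduli spaces of objects on K3 surfaces}\label{S:moduli}

In this section and the next one, the base field is $\C$.

\subsection{Birational maps and reflections}\label{SS:riess}
Let $X$ be a hyper-K\"ahler variety. The monodromy group has finite index in $\mathrm O(\HH^2(X,\Z))$. The group $W_X$ generated by the reflections in prime exceptional divisors is a normal subgroup of the group of monodromy Hodge isometries; see \cite[Thm.~6.18]{Ma}. We use two results of Rie\ss.
\begin{enumerate}[(a)]
\item Given a birational map $f:X\dashrightarrow X'$ of hyper-K\"ahler varieties, there is an isomorphism $\h(X')\to\h(X)$ of algebra objects that induces $f^*$ on $\HH^2$ and agrees with the graph of $f$ over the generic point of $X$ \cite{Ri1}.
\item Each $w\in W_X$ is induced by an automorphism of the algebra object $\h(X)$ that agrees with the diagonal over the generic point of $X$ \cite{Ri2}.
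\end{enumerate}
These correspondences are constructed as specializations of graphs of isomorphisms. For this reason they respect the product on motives, and not only on Chow rings.

\begin{prop}\label{P:pell}
Let $X$ be a hyper-K\"ahler variety with a quadratic datum, and let $E$ be a prime exceptional divisor. Assume that $E$ and some divisor class of positive square span an anisotropic plane over $\Q$. If the relation of order $n$ holds on $E^\perp\subset V$, then it holds on $V$.
\end{prop}

\begin{proof}
The plane is indefinite and anisotropic. By Pell's equation, its lattice has an isometry of infinite order. Some power $g$ of this isometry, extended by the identity on the orthogonal complement, is a monodromy Hodge isometry. The reflections in $E$ and in $g(E)$ belong to $W_X$. They are distinct, and their product is a hyperbolic isometry of the plane. So there are infinitely many hyperplanes $w(E)^\perp\subset\CH^1(X)$ with $w\in W_X$.

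The automorphism in (b) fixes $\lambda_T$ by Lemma~\ref{L:points}(a). It therefore carries the relation on $E^\perp$ to the relation on $w(E)^\perp$. We conclude by Lemma~\ref{L:density}.
\end{proof}

\subsection{The quadratic datum of a moduli space}\label{SS:datum}
Let $S$ be a K3 surface, $o_S$ its Beauville--Voisin class and $\Lambda$ its algebraic Mukai lattice. Let $T$ be the transcendental motive of $S$, with the intersection form. For $\mathcal E\in D^b(S)$, put
$$\alpha(\mathcal E):=c_2(\mathcal E)-\deg c_2(\mathcal E)\cdot o_S\ \in\ \CH_0(S)_{\hom}=\Hom(T,\one).$$
This invariant is additive in triangles by \cite{BV}. By \cite{Hu1,Vo15}, it vanishes on spherical objects, and autoequivalences preserve the Beauville--Voisin ring.

On $\M_\sigma(v)$, a quasi-universal family defines a morphism $\lambda_T$ whose value at a point $\mathcal E$ is $\alpha(\mathcal E)$. Together with Mukai's isometry $\theta_v:(v^\perp\cap\Lambda)_\Q\to\CH^1(\M_\sigma(v))$, it gives a quadratic datum.

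\begin{lem}\label{L:wall}
Let $\sigma$ and $\tau$ be generic with respect to $v$. There is an integral isometry $g$ from the N\'eron--Severi lattice of $\M_\tau(v)$ to that of $\M_\sigma(v)$ with the following property. For any subspace $\Lambda'\subseteq\CH^1(\M_\tau(v))$, the relation on $T\oplus\Lambda'(-1)$ implies the relation on $T\oplus g(\Lambda')(-1)$.
\end{lem}

\begin{proof}
By \cite[Thm.~1.1]{BM}, some derived autoequivalence or anti-autoequivalence $\Phi$ induces a birational map between the two moduli spaces. We have $\alpha(\Phi\mathcal E)=\alpha(\mathcal E)\circ\varphi$, where the automorphism $\varphi$ of $T$ is given by the codimension-two part of the Mukai vector of the kernel; see \cite{Hu2}. The inverse functor has the dual kernel, with the same codimension-two part up to transposition. So $\varphi$ is an isometry.

By Lemma~\ref{L:points}(a), the isomorphism of \S\ref{SS:riess}(a) identifies the two morphisms $\lambda_T$ up to $\varphi$. The relation is unchanged by an isometry of $T$.
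\end{proof}

\begin{lem}\label{L:hilb}
Let $H$ be ample on $S$ and let $N\ge2$. If $(2N-2)H^2$ is not a square, then $\Hilb^N(S)$ satisfies Verbitsky's relation.
\end{lem}

\begin{proof}
Let $E$ be the Hilbert--Chow divisor, so that $E^\perp=\h^2(S)$. By the decomposition of the small diagonal in \cite{BV}, the inclusion $\lambda_S:\h^2(S)\to\h(S)$ satisfies $\lambda_S^2=q\cdot o_S$.

On a smooth variety that is generically finite over both $S^N$ and $\Hilb^N(S)$, compatibly with the maps to $S^{(N)}$, the restriction of $\lambda$ to $E^\perp$ pulls back to $\sum_ip_i^*\lambda_S$. Every monomial in the $(N+1)$-st power of this sum contains a square, so it is divisible by $q$. Pushing forward gives the relation on $E^\perp$.

The plane spanned by $H$ and $E$ is anisotropic by hypothesis, so Proposition~\ref{P:pell} applies.
\end{proof}

\subsection{Descent from Hilbert schemes}

\begin{thm}\label{T:moduli}
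Every $\M_\sigma(v)$ as in \textup{(ii)} satisfies Verbitsky's relation.
\end{thm}

\begin{proof}
After applying a twist by a line bundle, the spherical twist in $\mathcal O_S$ and a shift, as needed, we may assume that $v$ has rank $r\ge2$. Fix $H$ ample. For $m\gg0$, set
$$s=-v(\mathcal O_S(-mH)),\qquad u=v+(r-1)s,\qquad 2N-2=u^2.$$
Then $s^2=-2$, the vector $u$ has rank one, and $(v,s)=\frac r2H^2m^2+O(m)$.

The polynomial $H^2u^2$ in $m$ has leading coefficient $r(r-1)(H^2)^2$, which is not a square. It therefore takes a non-square value for infinitely many $m>0$, and we only consider such $m$. By Lemmas~\ref{L:hilb} and~\ref{L:wall}, $\M_\tau(u)$ satisfies Verbitsky's relation for every $u$-generic $\tau$.

\smallskip\noindent\emph{Step 1: a lattice.}
Let $\cH\subset\Lambda$ be the saturation of $\langle v,s\rangle$. It has signature $(1,1)$. Let $-D$ be its discriminant and let $i=[\cH:\langle v,s\rangle]$. As $s$ has rank $-1$, the vector $v+rs$ is divisible by $i$. Hence $i$ divides $(v+rs,v-rs)=v^2+2r^2$. So $i$ is bounded, and $D=((v,s)^2+2v^2)/i^2$ tends to infinity with $m$.

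For $b\in\cH\setminus\Z v$, with $j=[\cH:\langle v,b\rangle]$, we have
\begin{equation}\label{E:disc}
(v,b)^2-v^2\,b^2=j^2D.
\end{equation}
For $m\gg0$, this has two consequences.
\begin{enumerate}[(1)]
\item If $b\in\cH\setminus\Z v$ and $b^2\ge-2$, then $|(v,b)|>v^2$.
\item There is no $b\in\cH$ with $b^2=-2$ and $0<(v,b)<(v,s)$.
\end{enumerate}
The first one is immediate. For the second, \eqref{E:disc} would give $j<i$ and
$$j^2(v,s)^2-i^2(v,b)^2=2v^2(i^2-j^2)>0.$$
The right-hand side is bounded, while the left-hand side, a positive difference of squares, is at least $(v,s)$.

\smallskip\noindent\emph{Step 2: a stability condition.}
Choose $\omega\in\Lambda_{\mathbb R}$ with $\omega^2>0$ and $\omega^\perp\cap\Lambda=\cH$. By (1), no $(-2)$-class is orthogonal to both $v$ and $\omega$. By \cite[Thm.~1.1]{Br}, after possibly changing the sign of $\omega$, there is $\sigma_0\in\mathrm{Stab}^\dagger(S)$ with central charge $(-v+\sqrt{-1}\,\omega,\,\cdot\,)$.

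The class $b$ of a $\sigma_0$-stable object of phase one lies in $\cH$ and satisfies $b^2\ge-2$ and $(v,b)>0$. By (1), all $\sigma_0$-semistable objects of class $v$ are stable, so $B:=\M_{\sigma_0}(v)$ is a hyper-K\"ahler variety.

There is a $\sigma_0$-semistable object $\mathcal F$ of class $s$ and phase one, by \cite[Thm.~2.15]{BM} and closedness of semistability. We claim that it is stable. Otherwise, by (2), the classes of its Jordan--H\"older factors would all lie in the closed positive cone of $\cH$ containing $v$, and this would force $s^2\ge0$.

\smallskip\noindent\emph{Step 3: a Grassmannian bundle.}
For $\mathcal E\in B$, stability and Serre duality give $\dim\Ext^1(\mathcal E,\mathcal F)=(v,s)$. Let $p:P\to B$ be the \'etale-locally trivial bundle of Grassmannians of $(r-1)$-dimensional subspaces $I\subset\Ext^1(\mathcal E,\mathcal F)$. Its relative dimension is
$$(r-1)\big((v,s)-r+1\big)=N-n.$$
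Each point of $P$ defines an extension
$$0\to\mathcal F\otimes I^\vee\to\mathcal G\to\mathcal E\to0$$
of class $u$, with $\Hom(\mathcal G,\mathcal F)=0$. Consequently, every proper subobject of $\mathcal G$ in the category of $\sigma_0$-semistable objects of phase one is a sum of copies of $\mathcal F$.

Choose a $u$-generic $\tau$ near $\sigma_0$ for which $s$ has smaller phase than $v$. Then all the objects $\mathcal G$ are $\tau$-stable, and we obtain a morphism $f:P\to\M_\tau(u)$. It is injective on the fibers of $p$, because $I$ is the kernel of $\Ext^1(\mathcal E,\mathcal F)\to\Ext^1(\mathcal G,\mathcal F)$.

\smallskip\noindent\emph{Step 4: descent.}
Let $U=T\oplus(\cH^\perp\cap\Lambda)_\Q(-1)$. We have $\alpha(\mathcal G)=\alpha(\mathcal E)$, so $f^*\lambda_T=p^*\lambda_T$ by Lemma~\ref{L:points}(a). For $x\in\cH^\perp\cap\Lambda$, the extension and the equality $(x,s)=0$ give $f^*\theta_u(x)=p^*\theta_v(x)$.

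Let $\xi$ be a divisor class spanning the orthogonal complement of $U$ in the datum of $\M_\tau(u)$. On the fibers of $p$, the pull-back of an ample class is ample and is a multiple of $f^*\xi$. Hence $p_*f^*\xi^{N-n}\ne0$. By Lemma~\ref{L:descent}, the relation of order $n$ holds on the summand $U$ of the datum of $B$.

The primitive normal vector to the hyperplane $\cH^\perp\cap\Lambda$ of $v^\perp\cap\Lambda$ has square $\le-D/v^2$, by \eqref{E:disc}. Letting $m$ vary and applying Lemma~\ref{L:wall}, we obtain the relation for infinitely many distinct hyperplanes of $\CH^1(\M_\sigma(v))$. Lemma~\ref{L:density} concludes the proof.
\end{proof}

\section{Admissibility over the complex numbers}\label{S:adm}

\begin{thm}\label{T:adm}
The varieties \textup{(i)--(v)} are admissible.
\end{thm}

\begin{proof}
We first recall what \cite[Thms.~1 and~4, Prop.~3]{Vi} provides in cases (i)--(iv). The identity of $\CH_0(X)$ is a sum of projectors $\varpi_0,\varpi_2,\dots,\varpi_{2n}$ induced by correspondences. The image of $\varpi_{2j}$ lies in $S_j\CH_0(X)\cap R_j\CH_0(X)$. Moreover, $\varpi_{2j}$ is the composite of the map $[x]\mapsto(\varpi_2[x])^{\times j}$ with a correspondence.

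To obtain (B) in these cases, it is therefore enough to check that $\varpi_2$ is the composite of $\alpha_1$ with a correspondence. The equality $\alpha_1[o]=0$ will be clear each time.

\smallskip\noindent\emph{Cases \textup{(i)} and \textup{(ii)}.}
Condition (A) is Theorem~\ref{T:moduli}. On the Hilbert scheme, the proof of \cite[Thm.~5.5]{Vi} gives
$$\varpi_2[x_1,\dots,x_n]=\sum_i\big([x_i,o_S,\dots,o_S]-[o_S,\dots,o_S]\big).$$
This is the image of $\sum_i([x_i]-o_S)$ under a correspondence. On $\M_\sigma(v)$, the projectors are transported along a subvariety
\begin{equation}\label{E:incidence}
\Gamma\subset\M_\sigma(v)\times\Hilb^n(S)
\end{equation}
that is generically finite over both factors and on which the two maps $\alpha$ agree \cite[Thm.~3.1]{Vi}. This gives (B).

\smallskip\noindent\emph{Case \textup{(iii)}.}
Let $A_0\subset A^{n+1}$ be the kernel of the sum map. We take
$$V=\h^2(A_0)^{\mathfrak S_{n+1}}\oplus\one(-1)\cong\h^2(A)\oplus\one(-1).$$
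It is mapped to $\h(X)$ by the Hilbert--Chow morphism and by its exceptional divisor. The form $q$ is the intersection form on $\h^2(A)$, extended according to the Beauville--Bogomolov form. The projector $\varpi_2$ is induced by the Deninger--Murre projector dual to $\h^2(A_0)$, by the proof of \cite[Thm.~4.5]{Vi}. This gives (B).

By Fu--Vial \cite{FV}, the Chow rings of the varieties $X\times A^j$ contain subalgebras of distinguished cycles. These inject into cohomology and are preserved by pull-back and push-forward along projections. They are defined using the de Cataldo--Migliorini decomposition of $\h(X)$, in which $\h(A_0)^{\mathfrak S_{n+1}}$ is a summand. In particular, $\lambda$, $q$ and its inverse are distinguished. With $\Pi$ as in Lemma~\ref{L:laplace}, the cycle $\Pi(\lambda^{n+1})$ is thus distinguished. It is homologically trivial by \cite{Ve}, hence zero. This is (A).

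\smallskip\noindent\emph{Case \textup{(iv)}.}
By \cite[App.~A]{FLV1}, $X$ has a self-dual multiplicative Chow--K\"unneth decomposition that is generically defined, that is, defined on the universal family over the space of smooth cubics. We take $V=\h^2(X)$. The projector $\varpi_2$ is induced by the transpose of the projector onto $V$ \cite[Rem.~4.7]{Vi}, which gives (B).

By \cite{FLV2}, there are generically defined isomorphisms $\h^2(X)\cong\h^4(Y)(1)$ and $\h^6(X)\cong\h^4(Y)(-1)$. The same paper shows that generically defined cycles on $Y^4$ inject into cohomology. The intersection form on $Y$, rescaled on the primitive and on the non-primitive part, gives a generically defined lift $q$ of the Beauville--Bogomolov form.

By multiplicativity, $\Pi(\lambda^3)$ is a morphism $\Sym^3\h^2(X)\to\h^6(X)$. It is thus a generically defined cycle on $Y^4$. It is homologically trivial by \cite{Ve}, hence zero. This is (A).

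\smallskip\noindent\emph{Case \textup{(v)}.}
Let $X\to\overline X$ be the crepant resolution. Its exceptional divisor $\Sigma$ is irreducible, and $\Sigma^\perp=\HH^2(\overline X,\Q)$ has rank $7$. There are a hyper-K\"ahler variety $Z$ of $\mathrm{K3}^{[3]}$-type and a generically finite morphism $Z\to\overline X$ of degree two. This is due to Mongardi--Rapagnetta--Sacc\`a \cite{MRS} for O'Grady's sixfold, and to Floccari--Fu \cite{FF1} for its locally trivial deformations; see also \cite{FF2}.

As $\rho(Z)\ge17$, the algebraic part of the Mukai lattice of $Z$ contains a hyperbolic plane. So $Z\cong\M_\sigma(v)$ for a K3 surface $S$ with $\rho(S)\ge16$, by \cite[Prop.~4]{Ad} and \cite[Thm.~1.2]{BM}. By Li--Yu--Zhang \cite{LYZ}, symplectic birational automorphisms of $\M_\sigma(v)$ act trivially on $\CH_0$ when $\rho(S)\ge3$. This applies to the covering involution of the rational map $\psi:Z\dashrightarrow X$.

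Let $Z\leftarrow\widetilde Z\to X$ resolve $\psi$, and let $T$ be the transcendental motive of $S$. We define $\lambda_T$ on $X$ as one half of the push-forward of the morphism $\lambda_T$ of $Z$. By Lemma~\ref{L:points}(a), the two morphisms have the same pull-back to $\widetilde Z$. Divisors on $\overline X$ also have the same pull-back to $\widetilde Z$ through $X$ and through $Z$.

By the Fujiki relations, the Beauville--Bogomolov forms of $X$ and $Z$ are proportional on $\HH^2(\overline X,\Q)$. We thus obtain a quadratic datum on $X$, and Theorem~\ref{T:moduli} for $Z$ gives the relation on $\Sigma^\perp$. If $\rho(X)=2$, the plane $\CH^1(X)$ is anisotropic by assumption. If $\rho(X)\ge3$, the divisors orthogonal to $\Sigma$ represent infinitely many positive classes modulo squares, so one of positive square spans an anisotropic plane with $\Sigma$. In both cases, Proposition~\ref{P:pell} yields (A).

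The map $\psi_*:\CH_0(Z)\to\CH_0(X)$ is surjective, and it is compatible with the maps $\alpha_j$ and $\bar\delta^j$ if we take $[o]=\psi_*[o_Z]$. So (B) follows from (B) for $Z$, once we know that
$$\psi_*R_j\CH_0(Z)\subseteq S_j\CH_0(X).$$
To see this, pull back \eqref{E:incidence} to $S^3$. There is a dense open set $S^\circ\subset S^3$ over which it is finite and surjective, and maps quasi-finitely to $X$. Constant cycle curves are dense in $S$, and their points have class $o_S$ \cite{Vo15}. We may thus choose such curves so that $S^j\times C_{j+1}\times\dots\times C_3$ meets $S^\circ$.

For general $y\in S^j$, the subvariety $\{y\}\times C_{j+1}\times\dots\times C_3$ is constant cycle in $S^3$ and meets $S^\circ$. By \cite[Thm.~3.1]{Vi} and its proof, it gives a constant cycle subvariety of dimension $3-j$ in $X$. By \cite[Rem.~4.6]{Vi} and the moving lemma on $S^j$, the classes of points obtained in this way span $\psi_*R_j\CH_0(Z)$.
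\end{proof}

\section{Specialization}\label{S:spec}

\begin{prop}\label{P:spec}
A smooth specialization $X$ of an admissible complex variety is admissible.
\end{prop}

\begin{proof}
Let $R$ be the valuation ring, $F$ an algebraic closure of its fraction field, and $X_F$ the geometric generic fiber. The data of Definition~\ref{D:adm} are defined over a countable algebraically closed subfield $F_0\subset\C$. Any zero-cycle on $X_F$ is defined over a subfield of $F$ that is isomorphic to $\C$ over $F_0$. Hence $X_F$ is admissible.

We freely replace $R$ by finite extensions. The specialization maps $\mathrm{sp}:\CH^*(X_F^j)\to\CH^*(X^j)$ respect products, composition of correspondences and cycle classes \cite[\S20.3]{Fu}. They are surjective on zero-cycles by Hensel's lemma.

\smallskip\noindent\emph{The quadratic datum.}
By Proposition~\ref{P:formal}(c), $V$ is a direct summand of $\h(X_F)$. It therefore specializes to a direct summand $V_0$ of $\h(X)$ with cohomology $\HH^2(X)$. The non-degenerate form $q$, the morphisms $\mu_j$, the Fujiki relation and Verbitsky's relation specialize with it.

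Since $b_1(X)=0$, divisor classes inject into cohomology. So $\CH^1(V_0)=\CH^1(X)$ and $\CH^0(V_0)=0$. If $h$ is ample on $X$, the Fujiki relation gives $q(h)\ne0$. It also shows that, on $h^\perp$, the form $q$ is a non-zero multiple of $\int_Xh^{2n-2}x^2$. By the Hodge index theorem, $q$ is non-degenerate on $\CH^1(X)$. Hence $\CH^1(X)(-1)$ splits off $V_0$ orthogonally, and its complement is transcendental. We have obtained a quadratic datum satisfying (A). We take for $o$ the specialization of the base point.

\smallskip\noindent\emph{Condition \textup{(B)}.}
Lift $z\in\CH_0(X)$ to $X_F$ and specialize its decomposition. Clearly $\mathrm{sp}$ preserves $R_j$, so we only have to check that it preserves $S_j$.

Let $Z\subset X_F$ be a constant cycle subvariety and let $x\in Z$. The special fiber of the closure of $Z$ has a component $Z_0$ of dimension $\dim Z$ that contains the specialization of $x$. Let $\Omega$ be an algebraically closed extension of the residue field. After extending $R$ to a complete discrete valuation ring with residue field $\Omega$, every point of $Z_0(\Omega)$ is the specialization of a point of $Z$, by flatness of the closure. Its class is therefore $\mathrm{sp}[x]$. So $Z_0$ is a constant cycle subvariety.
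\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:relation}]
By Theorem~\ref{T:adm} and Proposition~\ref{P:spec}, $X$ is admissible. Apply Theorem~\ref{T:filt} and Proposition~\ref{P:formal}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:charp}]
Smooth cubic fourfolds lift to characteristic zero. So do polarized K3 surfaces \cite{De} and polarized abelian surfaces \cite{NO}. For $p>2$, a K3 surface lifts together with a polarization and one further line bundle \cite[Prop.~A.1]{LO}.

The relative Hilbert scheme and the relative Fano scheme are smooth and projective. So is the relative generalized Kummer scheme if $p\nmid n+1$. In case (c), the relative moduli space is projective by \cite{La}. It is smooth because the determinant lifts and stable sheaves on a K3 surface have no trace-free obstructions.

All these varieties are therefore smooth specializations of (i)--(iv). The last assertion is part of Theorem~\ref{T:subvar}.
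\end{proof}

\end{document}
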